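# $G_2$ character varieties and Fricke cubics from $2\times2$ matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boalch and Paluba proved that certain $G_2$ character varieties of the four-punctured sphere consist of three smooth symmetric Fricke cubic surfaces. Their proof rests on a symbolic computation. We give a short proof by hand, which replaces that computation by linear interpolation between two calculations with $2\times2$ matrices.

## 1. The theorem

Let $G=G_2(\mathbb C)$ be the automorphism group of the complex octonions $\mathbb O$, and let $\omega$ be a primitive cube root of unity. We use the following standard description of $G$ [SV, Ch. 2]. A maximal torus consists of the triples $\tau=(\tau_1,\tau_2,\tau_3)$ with product $1$, acting on $\mathbb O$ with eigenvalues $1,1,\tau_k^{\pm1}$. The roots are $\tau_k^{\pm1}$ and $\tau_k/\tau_{k'}$ for $k\ne k'$. The Weyl group is generated by permutations and by $\tau\mapsto\tau^{-1}$.

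There is a unique semisimple conjugacy class $\mathcal C$ of dimension six. Indeed, exactly six roots must be trivial at a representative $\tau$. If $\tau\neq1$ and some $\tau_k=1$, at most four are. Hence $\tau=(\omega,\omega,\omega)^{\pm1}$.

For a regular semisimple class $\mathcal C_\infty$, the character variety in question is
$$\mathcal M=\{(g_1,g_2,g_3,g_\infty)\in\mathcal C^3\times\mathcal C_\infty:\ g_1g_2g_3g_\infty=1\}/\!/G .$$
A *symmetric Fricke cubic* is a surface $F_b+c=0$ in $\mathbb C^3$, where
$$F_b(x,y,z)=xyz+x^2+y^2+z^2+b(x+y+z).$$

Every element of the torus can be written as
$$\tau=(\theta_2/\theta_3,\ \theta_3/\theta_1,\ \theta_1/\theta_2),\qquad\theta_1\theta_2\theta_3=1,$$
with $\theta$ unique up to a cube root of unity. Call $\theta$ a *parameter* of $g\in G$ if the semisimple part of $g$ is conjugate to $\tau$. The roots take the values $\theta_k/\theta_{k'}$ and $\theta_k^{\pm3}$, so $\tau$ is regular exactly when
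$$\text{the }\theta_k\text{ are distinct and each }\theta_k^3\ne1. \tag{1}$$
Put $P=\sum\theta_k$ and $Q=\sum\theta_k^{-1}$. Let $S(\theta)$ be the symmetric Fricke cubic with
$$b=-2-P-Q,\qquad c=PQ+3P+3Q+1 .$$

**Theorem.** *Let $\mathcal C_\infty$ be any regular semisimple class, with parameter $\theta$. Then $\mathcal M$ has exactly three connected components. They are smooth, and isomorphic to $S(\theta)$, $S(\omega\theta)$ and $S(\omega^2\theta)$. Each is isomorphic to an $\mathrm{SL}_2(\mathbb C)$ character variety of the four-punctured sphere.*

**Previous work.** Apart from the expressions for $b,c$ in terms of $\theta$, this is the main theorem of Boalch and Paluba [BP, Theorem 1 and the main corollary of §4]. I know of no other proof. Theirs has three main steps:

1. They obtain coordinates on $\mathcal C^3/\!/G$ from Schwarz's invariant theory [S].
2. They express two class functions of $g_1g_2g_3$ in these coordinates. The formulae have 7 and 16 terms in symmetric functions, and are left to symbolic verification.
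3. They compute two discriminants and a resultant, and compare the resulting curves.

**What is new.** The isomorphism is that of [BP], but the proof is new. The main point is Proposition 4, which replaces step 2. Generically $g_1$ and $g_2$ lie in a common $\mathrm{SL}_2$. We move $g_3$ around a circle on which the relevant traces are determined by their values at two points. At both points the product lies in a copy of $(\mathrm{SL}_2\times\mathrm{SL}_2)/\pm1$, where its eigenvalues can be read off. The parameter $\theta$ removes the need for discriminants and resultants, and an elementary normal form replaces Schwarz's theorem.

No result of [BP] or [S] is used. Besides textbook facts on octonions and algebraic groups, we need only the following classical theorem.

**Vogt–Fricke theorem** ([V]; see [G]). *For $M_1,M_2,M_3\in\mathrm{SL}_2(\mathbb C)$, put $m_k=\operatorname{tr}M_k$, $m_4=\operatorname{tr}M_1M_2M_3$, $x=\operatorname{tr}M_2M_3$, $y=\operatorname{tr}M_1M_3$ and $z=\operatorname{tr}M_1M_2$. These functions identify $\mathrm{SL}_2^3/\!/\mathrm{SL}_2$ with the hypersurface*
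$$\begin{aligned}xyz+x^2+y^2+z^2&-(m_1m_4+m_2m_3)x-(m_2m_4+m_1m_3)y-(m_3m_4+m_1m_2)z\\&+m_1m_2m_3m_4+m_1^2+m_2^2+m_3^2+m_4^2-4=0.\end{aligned}\tag{2}$$

## 2. Octonions

We recall some facts from [SV, Chs. 1–2]. Write $\operatorname{tr}u=u+\bar u$, $n(u)=u\bar u$ and $\langle u,v\rangle=u\bar v+v\bar u$. The trace of a product of two or three octonions is cyclically invariant and independent of bracketing. Also $\langle vu,u\rangle=\operatorname{tr}(v)\,n(u)$. We write $\operatorname{Tr}$ for the trace of a linear operator.

A *frame* is a triple $(i,j,\ell)$ of elements of norm $1$ with
$$i\perp1,\qquad j\perp1,i,\qquad\ell\perp1,i,j,ij.$$
Any such $i$, or pair $(i,j)$, extends to a frame. The subalgebra $H=\operatorname{span}(1,i,j,ij)$ is isomorphic to the algebra of $2\times2$ matrices, with $\operatorname{tr}$ and $n$ becoming trace and determinant. The Cayley–Dickson construction gives an orthogonal decomposition $\mathbb O=H\oplus H\ell$, with
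$$(u+v\ell)(u'+v'\ell)=(uu'-\overline{v'}v)+(v'u+v\overline{u'})\ell .$$
It follows that $G$ acts simply transitively on frames. It also follows that, for $p,q\in\mathrm{SL}_2\subset H$, the formula
$$[p,q](u+v\ell)=quq^{-1}+(pvq^{-1})\ell$$
defines a homomorphism $\mathrm{SL}_2\times\mathrm{SL}_2\to G$.

Let $A=\{a\in\mathbb O:\operatorname{tr}a=-1,\ n(a)=1\}$. Its elements are those of the form $-\frac12+\frac{\sqrt3}2i$, and they satisfy $a^2=\bar a=a^{-1}$. Thus $A$ is an irreducible six-dimensional quadric and a single $G$-orbit.

For **any** $a\in\mathbb O$, define a linear operator on $\mathbb O$ by
$$T_a(u)=\langle u,a\rangle a-\bar a\,\bar u. \tag{3}$$
Clearly $\gamma T_a\gamma^{-1}=T_{\gamma a}$ for $\gamma\in G$. For $a\in A$ this is conjugation by $a$, the automorphism going back to Zorn that is used in [BP]. The form (3) is familiar from the theory of symmetric composition algebras (cf. [E]).

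**Lemma 1.** *For any frame and any $a\in A\cap H$, we have $T_a=[1,a]$. The map $a\mapsto T_a$ is an equivariant isomorphism $A\to\mathcal C$.*

*Proof.* For $u,v\in H$,
$$T_a(u)=a(u\bar a+a\bar u)-a^2\bar u=aua^{-1},\qquad T_a(v\ell)=\bar a(v\ell)=(va^{-1})\ell .$$
Every $a\in A$ lies in some $H$. So $T_a$ is an element of $G$ of order three, with fixed space $\operatorname{span}(1,a)$. This space meets $A$ only in $a$ and $\bar a$, and $T_{\bar a}=T_a^{-1}\neq T_a$.

Hence the orbit $A$ maps bijectively onto a semisimple conjugacy class. A bijective equivariant morphism of complex homogeneous spaces is an isomorphism. The class therefore has dimension six and equals $\mathcal C$. ∎

## 3. A cubic polynomial

For a linear operator $g$ on $\mathbb O$, put
$$\Phi_g(X)=X^3+3X^2-3X\operatorname{Tr}g+\operatorname{Tr}\Lambda^2g .$$

**Lemma 2.**

(a) *If $g$ has eigenvalues $1,1,\theta_k/\theta_{k'}$ $(k\neq k')$, where $\theta_1\theta_2\theta_3=1$, then*
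$$\operatorname{Tr}g=PQ-1,\qquad\Phi_g(X)=\prod_{\zeta^3=1}(X+1+\zeta P+\zeta^{-1}Q).$$

(b) *If $g,g'\in G$, $g'$ is regular semisimple and $\Phi_g=\Phi_{g'}$, then $g$ is conjugate to $g'$.*

(c) *If $g=[w^{-3},u]$ with $w,u\in\mathrm{SL}_2$, then $1-(\operatorname{tr}w)^2-\operatorname{tr}w\operatorname{tr}u$ is a root of $\Phi_g$.*

*Proof.* (a) We have $\operatorname{Tr}g=PQ-1$ and $\operatorname{Tr}(g^2)=(P^2-2Q)(Q^2-2P)-1$. Hence $\operatorname{Tr}\Lambda^2g=P^3+Q^3-3PQ+1$, and
$$\Phi_g(X)=(X+1)^3+P^3+Q^3-3(X+1)PQ .$$
This factors as stated.

(b) Let $\theta$ be a parameter of $g$. By the last formula, $\Phi_g$ determines $PQ$ and $P^3+Q^3$. So it determines $(P,Q)$ up to interchange and up to $(P,Q)\mapsto(\zeta P,\zeta^{-1}Q)$ with $\zeta^3=1$. The $\theta_k$ are the roots of $X^3-PX^2+QX-1$. Thus $\theta$ is determined up to permutation, inversion and multiplication by $\zeta$, and $\tau$ is determined up to the Weyl group.

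The semisimple part of $g$ is therefore conjugate to $g'$. Its connected centraliser is a torus, so the unipotent part of $g$ is trivial.

(c) Let $w$ and $u$ have eigenvalues $\mu^{\pm1}$ and $\rho^{\pm1}$. Then $g$ has eigenvalues $1,1,\rho^{\pm2}$ on $H$, and the four eigenvalues $\mu^{\pm3}\rho^{\pm1}$ on $H\ell$. So (a) applies with $\theta=(\mu\rho,\mu/\rho,\mu^{-2})$. It gives the root $-1-P-Q$, where $P+Q=\operatorname{tr}w\operatorname{tr}u+(\operatorname{tr}w)^2-2$. ∎

## 4. Coordinates on triples

Define the $G$-invariant map $\pi=(x,y,z,m):A^3\to\mathbb C^4$ by
$$x=\operatorname{tr}(a_2a_3),\quad y=\operatorname{tr}(a_1a_3),\quad z=\operatorname{tr}(a_1a_2),\quad m=\operatorname{tr}(a_1a_2a_3).$$

The traceless vectors $a_1+\frac12$ and $a_2+\frac12$ have norm $\frac34$ and inner product $\frac12-z$. Their Gram determinant is $\delta=2+z-z^2$. Suppose $\delta\ne0$. Gram–Schmidt gives a frame with
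$$a_1=-\tfrac12+\tfrac{\sqrt3}{2}\,i,\qquad a_2=-\tfrac12+\tfrac{1-2z}{2\sqrt3}\,i+\sqrt{\delta/3}\;j. \tag{4}$$
Then $1,a_1,a_2,a_1a_2$ is a basis of $H$. Write $a_3=h+h^\perp$ with $h\in H$ and $h^\perp\perp H$, and put $\nu=n(h^\perp)=1-\det h$. We have
$$\operatorname{tr}h=-1,\quad\operatorname{tr}(a_1h)=y,\quad\operatorname{tr}(a_2h)=x,\quad\operatorname{tr}(a_1a_2h)=m. \tag{5}$$

The terms of (2) not involving $M_3$ are $z^2-m_1m_2z+m_1^2+m_2^2-4$. All other terms are homogeneous quadratic in $M_3$. By rescaling and continuity, (2) holds for an arbitrary matrix $M_3$ once the former terms are multiplied by $\det M_3$. For the matrices $(a_1,a_2,h)$ those terms sum to $-\delta$, and we obtain
$$F_{m-1}(x,y,z)+m^2-m-1+\delta\nu=0. \tag{6}$$

**Lemma 3.** *The map $\pi$ identifies $A^3/\!/G$ with $\mathbb C^4$.*

*Proof.* Fix a point of $\mathbb C^4$ with $\delta\ne0$, and define $a_1,a_2$ by (4). The trace form on $H$ is nondegenerate, so (5) has a unique solution $h\in H$. Taking $a_3=h+\sqrt\nu\,\ell$, with $\nu=1-\det h$, shows that the fibre of $\pi$ is nonempty. If $\nu\ne0$, every triple in the fibre has this form in some frame, so the fibre is a single orbit. By (6), this is the case for a general fibre.

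Permuting the $a_k$ cyclically fixes $m$ and permutes $x,y,z$ cyclically. So the image of $\pi$ contains every point outside the eight lines on which $x,y,z\in\{2,-1\}$.

We finish with the standard argument known as Igusa's criterion (cf. [PV]). An invariant regular function on $A^3$ is constant on general fibres, so it is the pullback of a rational function $f_1/f_2$, with $f_1,f_2$ coprime polynomials. Then $f_1$ vanishes at every zero of $f_2$ in the image of $\pi$. By density, it vanishes on the whole hypersurface $f_2=0$. Coprimality forces $f_2$ to be constant. ∎

## 5. Two trace identities

**Proposition 4.** *For $(a_1,a_2,a_3)\in A^3$ and $g=T_{a_1}T_{a_2}T_{a_3}$,*
$$\Phi_g(m)=0,\qquad\operatorname{Tr}g=3m+1-F_{m-1}(x,y,z).$$

*Proof.* Since $A^3$ is irreducible, we may take the triple to be generic. Assume $z\neq-1,\pm2$, and let $H\ni a_1,a_2$ be as in §4. Put $q=a_1a_2$. The subalgebra $K=\operatorname{span}(1,q)$ is nondegenerate and isomorphic to $\mathbb C\times\mathbb C$.

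Decompose $a_3$ along $K$, $H\cap K^\perp$ and $H^\perp$. For generic $a_3$, the last two components and their sum have nonzero norm. We can therefore choose a new frame $(i,j,\ell)$, with the same $H$, such that $K=\operatorname{span}(1,i)$ and
$$a_3=a_0+s_0j+r_0\ell,\qquad a_0\in K,\qquad s_0^2+r_0^2=R^2\ne0 .$$
Here $r_0^2=\nu$. By Lemma 1, $t:=T_{a_1}T_{a_2}=[1,q]$. Since $j$ anticommutes with $i$,
$$t(i)=i,\qquad t(j)=q^2j,\qquad t(\ell)=q^{-1}\ell. \tag{7}$$

Now vary the third octonion. For $(s,r)\in\mathbb C^2$ put
$$a=a_0+sj+r\ell,\qquad g(s,r)=t\,T_a .$$
Then $g=g(s_0,r_0)$. We have $\operatorname{tr}(qa)=m$ for all $(s,r)$, and $a\in A$ whenever $s^2+r^2=R^2$.

*Step 1: $\operatorname{Tr}g(s,r)$ and $\operatorname{Tr}\Lambda^2g(s,r)$ are linear combinations of $1,s^2,r^2$.*

By (3), $g(s,r)=B+D$, where $B(u)=\langle u,a\rangle\,t(a)$ and $D(u)=-t(\bar a\bar u)$. As polynomials in $(s,r)$, the operators $B$ and $D$ have degrees at most $2$ and $1$. Since $B$ has rank at most one, $\Lambda^2B=0$. So both traces have total degree at most $3$.

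The automorphisms $[i,i]$ and $[-1,1]$ commute with $t$. They send $(i,j,\ell)$ to $(i,-j,\ell)$ and $(i,j,-\ell)$, so they conjugate $g(s,r)$ to $g(-s,r)$ and $g(s,-r)$. Hence both traces are even in $s$ and even in $r$, which proves the claim.

It follows that
$$R^2\,\Phi_g(m)=s_0^2\,\Phi_{g(R,0)}(m)+r_0^2\,\Phi_{g(0,R)}(m).$$
We show that both terms on the right vanish.

*Step 2: the point $(R,0)$.*

Here $a\in A\cap H$, so $g(R,0)=[1,qa]$. Apply Lemma 2(c) with $u=qa$ and $w=a_1$, for which $w^3=1$ and $\operatorname{tr}w=-1$. It gives the root $\operatorname{tr}(qa)=m$.

*Step 3: the point $(0,R)$.*

Here $a$ lies in the quaternion algebra of the frame $(i,\ell,j)$. Write $[\,\cdot\,,\cdot\,]'$ for the automorphisms attached to that frame. Choose $w\in K$ of norm $1$ with $w^2=q^{-1}$. Then $[w^{-3},w]'$ fixes $i$, sends $\ell$ to $w^2\ell$, and sends $j$ to $w^{-4}j$. By (7) it equals $t$. So Lemma 1 gives
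$$g(0,R)=[w^{-3},wa]' .$$
From $(\operatorname{tr}w)\,w=w^2+1=z+1-q$ we get
$$(\operatorname{tr}w)^2=z+2,\qquad\operatorname{tr}w\operatorname{tr}(wa)=-z-1-m .$$
Lemma 2(c) gives the root $1-(z+2)+(z+1+m)=m$. This proves $\Phi_g(m)=0$.

*Step 4: the trace of $g$.*

The operator $g(R,0)=[1,qa]$ has trace $m^2$ on $H$ and $2m$ on $H\ell$. In $\operatorname{Tr}g(s,r)=\langle t(a),a\rangle+\operatorname{Tr}D$, the coefficients of $s^2$ and $r^2$ are, by (7),
$$\langle t(j),j\rangle=\operatorname{tr}(q^2)=z^2-2,\qquad\langle t(\ell),\ell\rangle=\operatorname{tr}(q^{-1})=z .$$
Moving from $(R,0)$ to $(s_0,r_0)$ lowers $s^2$ by $\nu$ and raises $r^2$ by $\nu$. Hence
$$\operatorname{Tr}g=m^2+2m+(2+z-z^2)\nu=m^2+2m+\delta\nu .$$
Substituting (6) finishes the proof. ∎

## 6. Proof of the theorem

**Equations for $\mathcal M$.** The class $\mathcal C_\infty$ is stable under inversion, since inversion lies in the Weyl group. By Lemma 1, $\mathcal M=Z/\!/G$, where $Z\subset A^3$ is defined by $g=T_{a_1}T_{a_2}T_{a_3}\in\mathcal C_\infty$.

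By Lemma 2(b), this condition says that $\Phi_g$ equals the polynomial attached to $\mathcal C_\infty$. Now $\Phi_g$ is determined by $\operatorname{Tr}g$ and any one of its roots. So Proposition 4 and Lemma 2(a) give $Z=\pi^{-1}(Y)$, where $Y\subset\mathbb C^4$ is defined by
$$\prod_{\zeta^3=1}(m+1+\zeta P+\zeta^{-1}Q)=0,\qquad3m+1-F_{m-1}(x,y,z)=PQ-1 .$$
Since $G$ is reductive and $\pi$ is the quotient map (Lemma 3), $\mathcal M\cong Y$.

The first equation says that $m$ is one of the numbers $m_\zeta=-1-\zeta P-\zeta^{-1}Q$. For $m=m_\zeta$, the second equation is exactly that of $S(\zeta\theta)$.

**The three pieces are disjoint.** By (1),
$$\zeta P-\zeta^{-1}Q=\prod_k(\zeta\theta_k-1)\ne0\qquad(\zeta^3=1). \tag{8}$$
Hence $m_{\zeta\omega}-m_{\zeta\omega^2}=(\omega^2-\omega)(\zeta P-\zeta^{-1}Q)\neq0$.

Condition (1) is unchanged by $\theta\mapsto\zeta\theta$, so from now on it suffices to treat $S(\theta)$.

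**Each piece is connected.** The polynomial $F_b+c$ is monic and quadratic in $z$. A factorisation would have the form $(z+U)(z+V)$ with $U,V\in\mathbb C[x,y]$ and
$$U+V=xy+b,\qquad UV=x^2+y^2+b(x+y)+c.$$
Comparing degrees, one of $U,V$ would be constant. Then $x^2+y^2$ would be a multiple of $xy$, which is false. So $S(\theta)$ is irreducible.

**Each piece is smooth.** At a singular point,
$$yz+2x+b=xz+2y+b=xy+2z+b=0 .$$
Subtracting gives $(x-y)(z-2)=0$ and its permutations. So either two coordinates equal $2$, or all three are equal.

Suppose first that two coordinates equal $2$, say $y=z=2$. Then $x$ is a double root of
$$F_b(X,2,2)+c=(X+1-P)(X+1-Q).$$
So $P=Q$, contrary to (8).

Suppose next that $x=y=z$. Then $b=-x^2-2x$ and $c=2x^3+3x^2$, that is,
$$P+Q=x^2+2x-2,\qquad PQ=2x^3-6x+5 .$$
Writing $x=\lambda+\lambda^{-1}$, we get $\{P,Q\}=\{2\lambda+\lambda^{-2},\,2\lambda^{-1}+\lambda^2\}$. So $\theta$ or $\theta^{-1}$ is a permutation of $(\lambda,\lambda,\lambda^{-2})$, contrary to (1).

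**Each piece is an $\mathrm{SL}_2$ character variety.** Write $\theta=(\rho^2,\ \eta/\rho,\ 1/(\eta\rho))$, and put $d=\rho+\rho^{-1}$ and $e=\eta+\eta^{-1}$. Then $P=\rho^2+e/\rho$ and $Q=\rho^{-2}+e\rho$, which gives
$$b=-(de+d^2),\qquad c=d^3e+3d^2+e^2-4 .$$
Thus $S(\theta)$ is the surface (2) with boundary traces $(d,d,d,e)$. By (1), $\rho^2=\theta_1\neq1$ and $\eta^2=\theta_2/\theta_3\ne1$. So $d,e\ne\pm2$, and these traces specify four regular semisimple classes in $\mathrm{SL}_2(\mathbb C)$. By the Vogt–Fricke theorem, $S(\theta)$ is the corresponding character variety. ∎

## References

[BP] P. Boalch and R. Paluba, *Symmetric cubic surfaces and $G_2$ character varieties*, J. Algebraic Geom. **25** (2016), 607–631. Numbering follows arXiv:1305.6594.

[E] A. Elduque, *Order 3 elements in $G_2$ and idempotents in symmetric composition algebras*, arXiv:1705.01293.

[G] W. M. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, in Handbook of Teichmüller Theory II, Eur. Math. Soc., 2009, 611–684.

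[PV] V. L. Popov and E. B. Vinberg, *Invariant theory*, in Algebraic Geometry IV, Encyclopaedia Math. Sci. **55**, Springer, 1994.

[S] G. W. Schwarz, *Representations of simple Lie groups with regular rings of invariants*, Invent. Math. **49** (1978), 167–191.

[SV] T. A. Springer and F. D. Veldkamp, *Octonions, Jordan Algebras and Exceptional Groups*, Springer, 2000.

[V] H. Vogt, *Sur les invariants fondamentaux des équations différentielles linéaires du second ordre*, Ann. Sci. École Norm. Sup. (3) **6** (1889), supplement.
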